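\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\claimproof}{\renewcommand{\qedsymbol}{$\diamond$}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NU}{NU}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A short proof of a characterisation of NU graphs]{A short proof of the Brightwell-Winkler type characterisation of ${\rm NU}$ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2022, Siggers showed that a connected graph $H$ has a near-unanimity polymorphism exactly when any two $H$-colourings extending a common precolouring can be reconfigured one to the other, subject to a parity condition if $H$ is bipartite. Both directions of his proof rest on earlier theorems about finite duality.

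We give a short proof that uses no earlier theorems. In one direction, the polymorphism is found by greedily dismantling a quotient of a power of $H$, and a pigeonhole argument shows that this succeeds. In the other, we colour a single tree. The proof also shows that a connected ${\rm NU}$ graph on $n\geq 2$ vertices has an ${\rm NU}$ polymorphism of arity at most $n^{2n^2}$.
\end{abstract}

\maketitle

\section{Introduction}

All graphs here are finite and undirected. Loops are allowed and count as edges, so a bipartite graph has none. An \emph{$H$-colouring} of $G$ is a homomorphism from $G$ to $H$. The $H$-colourings of $G$ are the vertices of a graph $\Hom(G,H)$, in which $\phi\sim\psi$ means that
\[ u\sim v \ \Rightarrow\ \phi(u)\sim\psi(v) \qquad\text{for all } u,v\in V(G). \]
Brightwell and Winkler \cite{BW} proved that $\Hom(G,H)$ is connected for every $G$ precisely when $H$ is dismantlable. (The empty graph counts as connected.) Siggers \cite{Sig} considered the same question when the colours of some vertices are held fixed.

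\begin{definition}
A \emph{precolouring} of $G$ is a map $p$ from a subset of $V(G)$ to $V(H)$. Its extensions to $H$-colourings induce the subgraph $\Hom(G,H;p)$ of $\Hom(G,H)$. We call $H$ \emph{$\Ext$-trivial} if this subgraph is always connected.

When $G$ and $H$ are bipartite, with sides labelled black and white, the extensions that respect the labels induce $\Hom_B(G,H;p)$. A bipartite graph $H$ is \emph{bipartite $\Ext$-trivial} if this subgraph is always connected.
\end{definition}

For $k\geq 3$, a $k$-tuple is \emph{nearly unanimous with value $a$} if at least $k-1$ of its entries are $a$. A \emph{$k$-$\NU$ polymorphism} of $H$ is a homomorphism $H^k\to H$ taking each nearly unanimous tuple to its value. A graph having one is a \emph{$k$-$\NU$ graph}, or just an \emph{$\NU$ graph}. The main theorem of \cite{Sig} is the following.

\begin{theorem}[\cite{Sig}]\label{thm:main}
A connected graph is $\NU$ if and only if it is $\Ext$-trivial or bipartite $\Ext$-trivial.
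\end{theorem}

Connectivity is omitted from the statement in the introduction of \cite{Sig}, but it is assumed in the full version, Theorem 3.1 there, and it is needed. Indeed, two non-adjacent looped vertices form a $3$-$\NU$ graph $H$ with $\Hom(K_2,H)$ disconnected.

For graphs with a loop at every vertex, the theorem follows from work of Larose, Loten and Z\'adori \cite{LLZ}. The general proof in \cite{Sig} passes through a third condition, that the diagonal component of $H^2$ dismantles to the diagonal, and it imports the difficult step in each direction.

To get from a dismantling to a polymorphism, it uses results of Larose, Loten and Tardif \cite{LLT}. Their argument bounds the diameter of critical obstructions and reduces to tree obstructions by the large girth theorem of Feder and Vardi \cite{FV}. It deduces finite duality, and then finds the polymorphism on a one-tolerant power. The connection between dismantling and finite duality was later reproved, through mixing properties, by Brice\~no, Bulatov, Dalmau and Larose \cite{BBDL}. In the other direction, \cite{Sig} takes the bipartite case from the finite duality theorem of Feder, Hell, Larose, Siggers and Tardif \cite{FHLST}. The non-bipartite case is reduced to this using $K_2\times H$, the theorem of Brightwell and Winkler, and a further argument that restores the precolouring.

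We prove the equivalence of all three conditions directly, with no duality theory and no graphs of large girth. In both difficult directions we remove dominated vertices for as long as we can, and show that nothing is left outside a given copy of $H$. The main new step is the pigeonhole induction of Claim~\ref{cl:count}, which replaces the whole passage through finite duality.

Several ingredients are known. Fact~\ref{fact:helly} is the Helly property of Baker and Pixley \cite{BP}, and Lemma~\ref{lem:walk} is the argument of \cite[Lemma 3.4]{Sig}, which goes back to \cite{LLZ,LLT}. That the absence of dominated vertices makes a tree of walks rigid is an idea of \cite{BW}, used in the relative form we need in \cite{BBDL}. The induction in Claim~\ref{cl:count} is modelled on it and on the analysis of cop-win graphs in \cite{NW}. Tree obstructions with few leaves are central to \cite{LLZ,FHLST}, and Lemma~\ref{lem:stiff} applies that idea to one explicit tree. Finally, the quotient that identifies nearly unanimous tuples is a standard device; see \cite{Jaffe}, which follows \cite{Loten}. Whatever we need of these is proved below.

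Section~\ref{sect:bg} collects the definitions and two elementary facts. The proof is in Section~\ref{sect:proof}, which ends with the bound on the arity.

\section{Background results and definitions}\label{sect:bg}

Two tuples are adjacent in $H^k$ if they are adjacent in every coordinate. The projections of $H^2$ are $\pi_1$ and $\pi_2$. The pairs $(a,a)$ induce the \emph{diagonal} $\Delta$, a copy of $H$. For connected $H$, we write $C_\Delta(H^2)$ for the component of $H^2$ that contains $\Delta$.

\subsection{Parity}

Write $a\equiv b$ if $a$ and $b$ are joined by a walk of even length. In a connected graph, the classes of this equivalence relation are the two sides if the graph is bipartite, and otherwise there is just one class.

\begin{fact}\label{fact:parity}
Let $H$ be a connected graph with an edge.
\begin{enumerate}
\item[(a)] There is an even $L>0$ such that any $a\equiv b$ are joined by a walk of length exactly $L$.
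\item[(b)] If $G$ is connected and the homomorphisms $\phi,\psi:G\to H$ agree on some vertex, then $\phi(v)\equiv\psi(v)$ for all $v$.
\item[(c)] The vertices of $C_\Delta(H^2)$ are the pairs $(a,b)$ with $a\equiv b$.
\end{enumerate}
\end{fact}
\begin{proof}
For (a), lengthen walks by going back and forth along an edge. For (b), take a walk from $v$ to a vertex where the maps agree, and join its two images. For (c), the two halves of an even walk from $a$ to $b$ form a walk from $(a,b)$ to $\Delta$. The converse is (b) applied to the projections.
\end{proof}

\subsection{Dismantling and stiff graphs}

A \emph{retraction} of $K$ to an induced subgraph $D$ is a homomorphism $K\to D$ fixing $D$ pointwise; we then call $D$ a \emph{retract}. A retract of a connected graph is connected. A retract of a $k$-$\NU$ graph is $k$-$\NU$, as we may follow the polymorphism by the retraction.

A vertex $v'$ \emph{dominates} $v$ if every neighbour of $v$ is a neighbour of $v'$. If also $v'\neq v$, the map $\rho$ that moves $v$ to $v'$ and fixes all other vertices is a \emph{fold}. It satisfies
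\begin{equation}\label{eq:fold}
 x\sim y\ \Rightarrow\ x\sim\rho(y),
\end{equation}
and using this twice shows that $\rho$ is a retraction to $K-v$. A graph \emph{dismantles} to any subgraph that can be reached by a sequence of folds.

We say that $K$ is \emph{$D$-stiff} if each vertex outside $D$ is dominated only by itself. By folding vertices outside $D$ for as long as possible, any graph containing $D$ dismantles to a $D$-stiff retract containing $D$.

\subsection{The Helly property}

\begin{fact}[\cite{BP}]\label{fact:helly}
Let $K$ be a $k$-$\NU$ graph. A precolouring $p$ of $G$ extends to a $K$-colouring if each of its restrictions to fewer than $k$ vertices does.
\end{fact}
\begin{proof}
Otherwise, take a minimal set $S$ such that $p|_S$ does not extend. It contains distinct vertices $v_1,\dots,v_k$. Let $\phi_i$ extend $p|_{S\setminus\{v_i\}}$, and let $f$ be the polymorphism. Then $v\mapsto f(\phi_1(v),\dots,\phi_k(v))$ extends $p|_S$, a contradiction.
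\end{proof}

\section{Characterisations of ${\rm NU}$ graphs}\label{sect:proof}

We prove Theorem~\ref{thm:main} in its full form.

\begin{theorem}[{\cite[Theorem 3.1]{Sig}}]\label{thm:full}
The following conditions on a connected graph $H$ are equivalent.
\begin{enumerate}
\item $H$ is an $\NU$ graph.
\item $C_\Delta(H^2)$ dismantles to $\Delta$.
\item $H$ is $\Ext$-trivial or bipartite $\Ext$-trivial.
\end{enumerate}
\end{theorem}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are in Subsection~\ref{sub:dism}, and $(3)\Rightarrow(1)$ is in Subsection~\ref{sub:NU}. All three conditions hold for a single unlooped vertex, so we assume that $H$ has an edge. Let $n=|V(H)|$ and $C=C_\Delta(H^2)$, and let $p_\Delta$ be the precolouring $(a,a)\mapsto a$ of $C$.

\subsection{Characterisation by dismantling}\label{sub:dism}

\begin{lemma}\label{lem:stiff}
Let $K$ be a connected $k$-$\NU$ graph with a retraction $r:K\to D$. If $K$ is $D$-stiff, then $K=D$.
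\end{lemma}
\begin{proof}
Suppose that $u$ is a vertex outside $D$. Then $K$ has at least two vertices, so every vertex has a neighbour. Take $L$ from Fact~\ref{fact:parity}(a) for $K$.

Let $T$ be the rooted tree of walks in $K$ that start at $u$, where a walk is stopped once it enters $D$ or reaches length $2kL$. So the root is the trivial walk, the stopped walks are the leaves, and the children of any other walk are all of its one-step extensions. Sending a walk $w$ to its last vertex $e(w)$ is a homomorphism $e:T\to K$. Let $p$ precolour the root with $r(u)$ and each leaf $w$ with $e(w)$.

This precolouring does not extend. Indeed, if a $K$-colouring $\phi$ agrees with $e$ on the children of a non-leaf $w$, then $\phi(w)$ dominates $e(w)\notin D$, so $\phi(w)=e(w)$. Working up from the leaves, an extension of $p$ would give the root the colour $u\neq r(u)$.

To contradict Fact~\ref{fact:helly}, we extend the restriction of $p$ to the root and any set of fewer than $k$ leaves. Let $T'$ be the subtree spanned by these vertices. Fewer than $k$ of its vertices have no child in $T'$, and fewer than $k$ have more than one. So among the $2k$ intervals $[s,s+L)$ with $s=0,L,\dots,(2k-1)L$, there is one such that every vertex of $T'$ with depth in it has exactly one child in $T'$. Between depths $s$ and $s+L$, then, $T'$ is a (possibly empty) union of disjoint paths of length $L$.

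Colour $T'$ by $r\circ e$ at depths at most $s$, and by $e$ at depths at least $s+L$. If one of the paths runs from $w$ down to $w'$, then
\[ r(e(w))\equiv e(w)\equiv e(w'), \]
by Fact~\ref{fact:parity}(b) for $r$ and $\id$, and because $L$ is even. So we can colour the path along a walk of length $L$ from $r(e(w))$ to $e(w')$. The root has received $r(u)$. Each chosen leaf $w$ has received $e(w)$: either its depth is at least $s+L$, or its depth is less than $s$, in which case $e(w)$ is in $D$ and is fixed by $r$. As every vertex of $K$ has a neighbour, the colouring extends greedily from $T'$ to $T$.
\end{proof}

This gives $(1)\Rightarrow(2)$. Let $f$ be a $k$-$\NU$ polymorphism of $H$. If $a_i\equiv b_i$ for all $i$, then applying $f$ to $k$ walks of the same even length shows that $f(a_1,\dots,a_k)\equiv f(b_1,\dots,b_k)$. So $f$, acting on each of the two coordinates, is a $k$-$\NU$ polymorphism of $C$. Dismantle $C$ to a $\Delta$-stiff retract $K$ containing $\Delta$. Then $K$ is connected and $k$-$\NU$, and it retracts to $\Delta$ by $(a,b)\mapsto(a,a)$. By Lemma~\ref{lem:stiff}, $K=\Delta$.

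The next lemma gives $(2)\Rightarrow(3)$.

\begin{lemma}\label{lem:walk}
If $C$ dismantles to $\Delta$, then $\Hom(C,H;p_\Delta)$ has a walk of length at most $2(n^2-n)$ from $\pi_1$ to $\pi_2$, and $H$ is $\Ext$-trivial or bipartite $\Ext$-trivial.
\end{lemma}
\begin{proof}
Let the dismantling have $d\leq n^2-n$ folds, and let $r_i$ be the composite of the first $i$ of them. Each $r_i$ fixes $\Delta$, and $r_{i-1}\sim r_i$ in $\Hom(C,C)$ by \eqref{eq:fold}. As $r_0=\id$ and $r_d$ maps to $\Delta$, the sequence
\[ \pi_1r_0,\ \pi_1r_1,\ \dots,\ \pi_1r_d=\pi_2r_d,\ \dots,\ \pi_2r_1,\ \pi_2r_0 \]
is the required walk. Call it $g_0,\dots,g_{2d}$.

Now let $\phi$ and $\psi$ be in $\Hom(G,H;p)$, or in $\Hom_B(G,H;p)$ if $H$ is bipartite. Then $\phi(v)\equiv\psi(v)$ for all $v$, so we can define $h_t(v)=g_t(\phi(v),\psi(v))$. The maps $h_t$ form a walk from $\phi$ to $\psi$ in $\Hom(G,H;p)$. Fact~\ref{fact:parity}(b) for $g_t$ and $\pi_1$ gives $h_t(v)\equiv\phi(v)$, so in the bipartite case the walk stays in $\Hom_B(G,H;p)$.
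\end{proof}

\subsection{Characterisation by ${\rm NU}$ polymorphisms}\label{sub:NU}

Both projections are vertices of $\Hom(C,H;p_\Delta)$. If $H$ is bipartite, they are also vertices of $\Hom_B(C,H;p_\Delta)$, where $(a,b)$ is given the label of $a$. So under condition $(3)$ they are joined by a walk, and the following lemma gives $(3)\Rightarrow(1)$.

\begin{lemma}\label{lem:NU}
If $\pi_1=g_0,g_1,\dots,g_\ell=\pi_2$ is a walk in $\Hom(C,H;p_\Delta)$, then $H$ has a $k$-$\NU$ polymorphism for $k=2n^{\ell+1}+1$.
\end{lemma}
\begin{proof}
Let $P$ be the subgraph of $H^k$ induced by the tuples whose entries lie in a single class of $\equiv$. Form a quotient $Q$ of $P$ by identifying nearly unanimous tuples that have the same value. Write $[x]$ for the class of $x$; two classes are adjacent if they have adjacent members. Let $D$ be the subgraph of $Q$ induced by the classes of nearly unanimous tuples. Two such tuples both show their values in some common coordinate, as $k\geq 3$. So if they are adjacent then their values are adjacent, and we may identify $D$ with $H$.

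Dismantle $Q$ to a $D$-stiff retract $K$ containing $D$, and let $q:P\to K$ be the quotient map followed by the retraction. Thus $q(x)=[x]$ whenever $[x]\in K$. We will show that $K=D$.

For a tuple $x\in P$ and an entry $a$ of $x$, put
\[ g_t(x,a)=\bigl(g_t(x_1,a),\dots,g_t(x_k,a)\bigr). \]
This is in $P$, since $g_t(x_i,a)\equiv a$ by Fact~\ref{fact:parity}(b) for $g_t$ and $\pi_2$.

\begin{claim}\label{cl:count}
Let $0\leq t\leq\ell$. If $[x]\in K$ and $a$ occurs more than $n^t$ times in $x$, then $q(g_t(x,a))=[x]$.
\end{claim}
\begin{proof}[Proof of claim]\claimproof
We use induction on $t$. The case $t=0$ holds as $g_0(x,a)=x$, so let $t\geq1$.

If $x$ is nearly unanimous, then its value is $a$, because $a$ occurs at least twice. As $g_t(a,a)=a$, the tuple $g_t(x,a)$ is also nearly unanimous with value $a$, and we are done.

Otherwise $[x]$ is outside $D$ and has $x$ as its only member. So any neighbour of $[x]$ in $K$ is of the form $[y]$ with $y\sim x$. Among the more than $n^t$ coordinates in which $x$ has $a$, there are more than $n^{t-1}$ in which $y$ has one and the same entry $b$. Then $a\sim b$, so $(x_i,a)\sim(y_i,b)$ for all $i$. As $g_t\sim g_{t-1}$, the induction hypothesis gives
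\[ q(g_t(x,a))\ \sim\ q(g_{t-1}(y,b))\ =\ [y]. \]
Hence $q(g_t(x,a))$ dominates $[x]$ in $K$, and by stiffness it equals $[x]$.
\end{proof}

Let $[x]$ be any vertex of $K$. Some $a$ occurs at least $k/n>n^\ell$ times in $x$, so
\[ [x]=q(g_\ell(x,a))=q(a,\dots,a)\in D. \]
Thus $K=D$, and $q$ is a homomorphism $P\to H$ taking nearly unanimous tuples to their values. If $H$ is not bipartite, then $P=H^k$ and $q$ is the polymorphism.

If $H$ is bipartite, then as $k$ is odd, each $x\in H^k$ has most of its entries on one side. Get $\bar x\in P$ by overwriting the other entries with the first entry on that side. Adjacent tuples split the coordinates in the same way, so $x\mapsto\bar x$ is a homomorphism. If $x$ is nearly unanimous, then so is $\bar x$, with the same value. Hence $x\mapsto q(\bar x)$ is the polymorphism.
\end{proof}

Theorems~\ref{thm:full} and~\ref{thm:main} are now proved.

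\subsection{Arity of the polymorphism}

For general relational structures, even binary ones, the least arity of an $\NU$ polymorphism can be doubly exponential in the number of elements \cite{BD,Zhuk}. It is left open in \cite{Sig} whether this happens for undirected graphs. For connected graphs our proof shows that it does not. A bound of this kind can likely also be extracted from the tree obstructions of \cite{LLT}; here it is immediate.

\begin{corollary}
A connected $\NU$ graph on $n\geq2$ vertices has an $\NU$ polymorphism of arity at most $n^{2n^2}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:full} and Lemma~\ref{lem:walk}, we can apply Lemma~\ref{lem:NU} with $\ell\leq 2(n^2-n)$. The resulting arity is at most $2n^{2n^2-2n+1}+1\leq n^{2n^2}$.
\end{proof}

\end{document}
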